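\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof that AdS quasi-Fuchsian groups\\ with $C^1$ limit set are Fuchsian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glorieux and Monclair proved that an AdS quasi-Fuchsian subgroup of $\PO(n,2)$ with $C^1$ limit set is Fuchsian. Their proof uses the classification of the irreducible subgroups of $\mathrm{SO}(n,2)$ and Benoist's limit cone theorem. We give a short proof from the definitions, using only calculus, compactness and linear algebra. The same argument shows, in every signature, that a spacelike tangent space at a single point of the limit sphere forces the group to be Fuchsian.
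\end{abstract}

\section{Introduction}

Write vectors of $\R^{n+2}=\R^n\times\R^2$ as $x=(u,v)$, and set
\[
\ip{x}{x'}=u\cdot u'-v\cdot v'.
\]
Euclidean norms are denoted by $|\cdot|$, so $|\ip{x}{x'}|\le |x|\,|x'|$. Anti-de Sitter space is the subset $\AdS=\{[x]:\ip xx<0\}$ of projective space. Its boundary is $\partial\AdS=\{[x]:\ip xx=0\}$.

We use the definitions of \cite{DGK,GM}. A discrete group $\Gamma\subset\PO(n,2)$ is \emph{AdS convex cocompact} if it acts properly discontinuously and cocompactly on a closed subset $\mathcal C$ of $\AdS$ with non-empty interior such that:
\begin{itemize}
\item $\mathcal C$ is properly convex, that is, its closure $\overline{\mathcal C}$ in projective space is a compact convex subset of an affine chart;
\item the ideal boundary $\overline{\mathcal C}\setminus\mathcal C=\overline{\mathcal C}\cap\partial\AdS$ contains no non-trivial projective segment.
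\end{itemize}
The \emph{limit set} $\Lambda$ is the closure of the set of attracting fixed points of proximal elements of $\Gamma$. It is compact and $\Gamma$-invariant. It lies in the ideal boundary, because the attracting fixed point of $\gamma$ is isotropic and equals $\lim\gamma^kz$ for a generic $z\in\mathcal C$. The group is \emph{AdS quasi-Fuchsian} if moreover $\Lambda$ is homeomorphic to $\Sph^{n-1}$. It is \emph{Fuchsian} if it also preserves a totally geodesic copy of $\HH^n$.

\begin{theorem}[Glorieux--Monclair {\cite[Theorem 1.3]{GM}}]\label{main}
Let $\Gamma\subset\PO(n,2)$ be AdS quasi-Fuchsian. If $\Lambda$ is a $C^1$ submanifold of $\partial\AdS$, then $\Gamma$ is Fuchsian.
\end{theorem}

\paragraph{Previous proofs.}
Glorieux and Monclair find one spacelike tangent space of $\Lambda$ and use minimality of the action on $\Lambda$ to show that all tangent spaces are spacelike. This restricts the eigenvalues of proximal elements, so $\Gamma$ is not Zariski dense by Benoist's theorem \cite{Be}. Separately, they prove that non-Fuchsian groups are Zariski dense. That step combines a case analysis of invariant subspaces with the classification by Di Scala and Leistner \cite{DL} of the connected irreducible subgroups of $\mathrm{SO}(n,2)$.

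A second route goes through a theorem of Monclair: in any signature, a spacelike $C^1$ limit sphere of maximal dimension forces the group to be Fuchsian. I know this result through Bogachev \cite{Bo}, who recalls a proof based on the critical exponent and entropy rigidity. Bogachev extends Theorem~\ref{main} to $\PO(p,q)$ with $p>q\geq2$, when $p$ is odd or $q=3$. The first case uses entropy rigidity. The second uses an analysis of Zariski closures and Theorem~\ref{main} itself.

\paragraph{What is new.}
Section~\ref{proof} proves Theorem~\ref{main} directly from the definitions above. It uses no Zariski closure, classification, limit cone or entropy. It does not even use hyperbolicity of $\Gamma$ or minimality of its action on $\Lambda$. The idea is to take a vector $e$ with $\ip ee=-1$ such that the hyperplane $e^\perp$ is tangent to $\Lambda$. If $\Lambda$ spanned $\R^{n+2}$, one inequality would show that the orbit of $e$ accumulates at $0$. This is impossible, since $\Gamma$ preserves the form. (The Zariski density statement of \cite{GM} is of independent interest. We neither use nor reprove it.)

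The argument also gives a stronger result. The definitions above make sense for the form $u\cdot u'-v\cdot v'$ on $\R^p\times\R^q$, where one speaks of \emph{$\HH^{p,q-1}$-convex cocompact} groups. If $\Lambda$ is homeomorphic to $\Sph^{p-1}$, it is known to lift to the graph of a $1$-Lipschitz map $f:\Sph^{p-1}\to\Sph^{q-1}$ \cite{BM,BK}. We recall why in Section~\ref{one}.

\begin{theorem}\label{onepoint}
Let $p,q\ge2$, and let $\Gamma\subset\PO(p,q)$ be $\HH^{p,q-1}$-convex cocompact with $\Lambda$ homeomorphic to $\Sph^{p-1}$. Suppose that $f$ is differentiable at one point $u_0$, and that the operator norm satisfies $\|df_{u_0}\|<1$. Then $\Gamma$ preserves a totally geodesic copy of $\HH^p$.
\end{theorem}

This removes the $C^1$ hypothesis from Monclair's theorem. For $p=q=2$ it corresponds, through the work of Mess \cite{Me}, to the classical one-point rigidity of boundary maps between Fuchsian groups \cite{Tu}. See \cite{PS} for related results on surface groups. I have not found the general statement in the literature.

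\paragraph{Borrowed ideas.}
Looking at a maximum of the time coordinate is taken from \cite[Lemma 4.1]{GM}. The facts in Section~\ref{lift} are standard \cite{BM,DGK}. Both are proved again below. Zooming in at a point of differentiability goes back to Mostow \cite{Mo} and Tukia \cite{Tu}. The classical argument extracts a limit of renormalised group elements, using compactness of point stabilisers in hyperbolic space. Point stabilisers in $\AdS$ are not compact. We avoid this difficulty by following the orbit of a single vector.

\section{Proof of Theorem \ref{main}}\label{proof}

Nothing in Sections \ref{lift} and \ref{zoom} depends on the signature.

\subsection{Lifting the limit set}\label{lift}

View the affine chart containing $\overline{\mathcal C}$ as a hyperplane $\{\ell=1\}$, where $\ell$ is a linear form. Let $K$ be the closed convex cone over $\overline{\mathcal C}$. On $K$ we have $\ip xx\le0$ and, by compactness of $\overline{\mathcal C}$,
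\begin{equation}\label{cone}
|x|\le c\,\ell(x)
\end{equation}
for some constant $c$. Each element of $\Gamma$ has two opposite lifts to the orthogonal group. They preserve $K\cup-K$, so exactly one of them preserves $K$. We let $\Gamma$ act linearly through these lifts.

Put
\[
S=\{x=(u,v)\in K:\ |u|=|v|=1,\ [x]\in\Lambda\}.
\]
The cone $\R_{>0}S$ is $\Gamma$-invariant. The preimage of $\Lambda$ under the double cover $\{|u|=|v|=1\}\to\partial\AdS$ is the disjoint union of the compact sets $S$ and $-S$. So $S$ is homeomorphic to $\Lambda$, and it is a $C^1$ submanifold if $\Lambda$ is.

Distinct points $x=(u,v)$ and $x'=(u',v')$ of $S$ satisfy
\begin{equation}\label{neg}
|u-u'|^2-|v-v'|^2=-2\ip{x}{x'}>0 .
\end{equation}
Indeed, $2\ip x{x'}=\ip{x+x'}{x+x'}\le0$ because $x+x'\in K$. If equality held, the whole segment from $x$ to $x'$ would be isotropic, and would project to a non-trivial segment in the ideal boundary.

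\subsection{Zooming in on a tangent hyperplane}\label{zoom}

\begin{lemma}
Let $a\in S$, and let $e\in a^\perp$ be a vector such that
\begin{equation}\label{tangent}
\ip xe^2=o\big(|\ip xa|\big)\qquad\text{as $x\to a$ in $S$.}
\end{equation}
Then there are $\gamma_k\in\Gamma$ such that $\ip{x}{\gamma_ke}\to0$ for every $x\in S$.
\end{lemma}

\begin{proof}
Fix $b\in S\setminus\{a\}$. For $k\ge1$, the vector $z_k=ka+k^{-1}b\in K$ satisfies $\ip{z_k}{z_k}=2\ip ab<0$, so $[z_k]\in\mathcal C$. By cocompactness, there are $\gamma_k\in\Gamma$ such that the points $[\gamma_kz_k]$ stay in a compact subset of $\mathcal C$. On that subset $|z|^2/|\ip zz|$ is bounded, so the vectors $\gamma_kz_k=k\gamma_ka+k^{-1}\gamma_kb$ are bounded. Both summands lie in $K$, so by \eqref{cone} each has norm at most $c\,\ell(\gamma_kz_k)$. Hence there is a constant $R$ with
\begin{equation}\label{sizes}
|\gamma_ka|\le R/k,\qquad |\gamma_kb|\le Rk .
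\end{equation}

Let $\varepsilon>0$. There is $M>0$ such that
\begin{equation}\label{key}
\ip xe^2\le\varepsilon\,\ip xa\ip xb+M\ip xa^2\qquad\text{for all }x\in S.
\end{equation}
Indeed, both terms on the right are non-negative by \eqref{neg}. On an open neighbourhood of $a$ in $S$ the first term suffices, by \eqref{tangent} and because $\ip ab\ne0$. On the compact complement of that neighbourhood $\ip xa$ does not vanish, so the second term suffices for large $M$.

Inequality \eqref{key} is homogeneous in $x$, so it holds on the invariant cone $\R_{>0}S$. Given $x\in S$, apply it to $\gamma_k^{-1}x$. Using \eqref{sizes} and $|x|^2=2$, we get
\[
\ip{x}{\gamma_ke}^2
\le\varepsilon\,\ip{x}{\gamma_ka}\ip{x}{\gamma_kb}+M\ip{x}{\gamma_ka}^2
\le 2R^2\Big(\varepsilon+\frac{M}{k^2}\Big).
\]
Let $k\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\subsection{End of the proof}

Now assume that $S\subset\Sph^{n-1}\times\Sph^1$ is a $C^1$ submanifold of dimension $n-1$.

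\medskip\noindent\emph{Step 1: a tangent hyperplane.}
By \eqref{neg}, any two points of $S$ satisfy $|v-v'|<2$. So the coordinate $v:S\to\Sph^1$ is not onto, and we can write $v=(\cos\theta,\sin\theta)$ with $\theta:S\to\R$ of class $C^1$. Let $a=(u_0,v_0)$ be a point where $\theta$ is maximal. The differential of $v$ vanishes at $a$. Hence, as $x=(u,v)\to a$ in $S$,
\[
|v-v_0|=o(|x-a|),\qquad -2\ip xa=|x-a|^2-2|v-v_0|^2\sim|x-a|^2 .
\]
Let $e=(0,v_1)$, where $v_1\in\R^2$ is a unit vector orthogonal to $v_0$. Then $\ip ee=-1$, $\ip ae=0$ and $|\ip xe|\le|v-v_0|$. Thus \eqref{tangent} holds.

\medskip\noindent\emph{Step 2: $S$ lies in a hyperplane.}
If $S$ spanned $\R^{n+2}$, the Lemma would give $\gamma_ke\to0$. This is impossible, since $\ip{\gamma_ke}{\gamma_ke}=-1$. So the $\Gamma$-invariant subspace $S^\perp$ is non-zero.

\medskip\noindent\emph{Step 3: the hyperplane has signature $(n,1)$.}
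The tangent space $T_aS$ is contained in $u_0^\perp\times\{0\}$, and equals it because both have dimension $n-1$. A vector of $S^\perp$ is orthogonal to $T_aS$ and to $a$, so it lies in the plane $\R a+\R e$. Also $a\notin S^\perp$, by \eqref{neg}. Therefore $S^\perp$ is a line, spanned by a vector $w=e+sa$ with $s\in\R$, and $\ip ww=-1$. So $\Gamma$ preserves the hyperplane $w^\perp$, of signature $(n,1)$. The negative lines in this hyperplane form a totally geodesic copy of $\HH^n$. \qed

\section{Proof of Theorem \ref{onepoint}}\label{one}

This section is not needed for Theorem~\ref{main}. Define $S\subset\Sph^{p-1}\times\Sph^{q-1}$ as in Section~\ref{lift}. By \eqref{neg}, the projection $S\to\Sph^{p-1}$ is injective. Its image is closed, and it is open by invariance of domain, so the projection is onto. By \eqref{neg} again, $S$ is the graph of a $1$-Lipschitz map $f$. (The other lift $-S$ corresponds to replacing $K$ by $-K$.)

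Let $V$ be the linear span of $S$, which is $\Gamma$-invariant. It suffices to show that $V$ has signature $(p,1)$. Put
\[
a=(u_0,f(u_0)),\qquad T=\{(\xi,df_{u_0}\xi):\xi\in u_0^\perp\}\subset V\cap a^\perp .
\]
The space $T$ has dimension $p-1$, and it is positive definite because $\|df_{u_0}\|<1$. Choose $b\in S\setminus\{a\}$ and let $W=T+\R a+\R b\subset V$. The plane $\R a+\R b$ has signature $(1,1)$, and the map
\[
\tau\longmapsto\tau-\frac{\ip\tau b}{\ip ab}\,a
\]
embeds $T$ isometrically in the orthogonal complement of that plane. So $W$ has signature $(p,1)$, and $W^\perp$ is negative definite. Since $V^\perp\subset W^\perp$, the form is non-degenerate on $V$.

Suppose that $V\ne W$. Then there is $e\in V\cap W^\perp$ with $\ip ee=-1$. By differentiability, as $x\to a$ in $S$ we can write $x-a=\tau_x+o(|x-a|)$ with $\tau_x\in T$. As $e$ is orthogonal to $a$ and to $T$, this gives
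\[
\ip xe=o(|x-a|).
\]
As $T$ is positive definite, it also gives a constant $\delta>0$ such that
\[
-2\ip xa=\ip{x-a}{x-a}\ge\delta|x-a|^2
\]
for $x\in S$ near $a$. So \eqref{tangent} holds, and the Lemma yields $\ip{x}{\gamma_ke}\to0$ for all $x\in V$. The vectors $\gamma_ke$ lie in the non-degenerate space $V$, so $\gamma_ke\to0$. This contradicts $\ip{\gamma_ke}{\gamma_ke}=-1$. Hence $V=W$. \qed

\medskip
In particular, if $\Gamma$ is not Fuchsian, then $\|df\|=1$ wherever $f$ is differentiable, which is almost everywhere by Rademacher's theorem. When $q=2$, such an $f$ cannot be differentiable at any local extremum of its angle $\theta$. So in Theorem~\ref{main} it is enough to assume that $f$ is differentiable, with no continuity of the derivative.

\end{document}
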